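\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\Qb{\overline{\mathbb Q}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\D{\partial}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\re{{\mathsf{Re}}\,}
\def\im{{\mathsf{Im}}\,}

\title{Well-posedness forces symmetrizability at incompatible triple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study transversally strictly hyperbolic systems whose propagation cone is cut by the singular manifold $\Sigma$ of the characteristic variety. This is the nondegenerate form of incompatibility. For every multiplicity we prove that well-posedness requires the quantized localization to have real spectrum. For triple characteristics of codimension three with irreducible localization we determine the well-posed systems completely. The Cauchy problem is $C^\infty$ well-posed for one lower order term if and only if it is so for all of them, if and only if it is $L^2$ well-posed, if and only if there is a Lipschitz symmetrizer, if and only if every localization is a symmetrizable system. An example shows that this fails for multiplicity four.
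\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{eq:L}
L=D_t-A(t,x,D_x),\qquad D=-i\D,
\end{equation}
where $A(t,x,\xi)$ is an $M\times M$ matrix, linear in $\xi$ and smooth near the origin of $\RR^{1+d}$. One calls $L$ \emph{strongly hyperbolic} if the Cauchy problem for $L+B$ is $C^\infty$ well-posed for every smooth $B(t,x)$. Denote by $\Sigma$ the set of singular points of $\{\det L=0\}$ in the cotangent bundle minus the zero section. Throughout, $L$ is \emph{transversally strictly hyperbolic} in the sense of M\'etivier and Nishitani \cite{MN,Ni}, which means the following.

\begin{ass}\label{ass}\rm
The eigenvalues of $A(t,x,\xi)$ are real and semisimple. The set $\Sigma$ is a smooth manifold, and the multiplicity is constant on each of its components. For $\rho\in\Sigma$ let the \emph{localization} $L_\rho$ be the compression of the derivative $L'(\rho)$ to ${\rm Ker}\,L(\rho)$ along ${\rm Range}\,L(\rho)$. It vanishes on $T_\rho\Sigma$, and we assume that it is strictly hyperbolic in the time direction on the quotient by $T_\rho\Sigma$.
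\end{ass}

Such a system has a bounded symmetrizer, that is, a uniformly positive bounded $S(t,x,\xi)$ with $SA$ Hermitian. In general $S$ cannot be chosen continuous, so the following criterion need not apply.

\begin{theo}[\cite{Me}]\label{thm:Me}
Suppose that the coefficients are bounded with all their derivatives and that there is a symmetrizer which is Lipschitz on $\RR^{1+d}\times S^{d-1}$. Then the Cauchy problem is $L^2$ well-posed with finite speed of propagation. In particular $L$ is strongly hyperbolic.
\end{theo}

What happens without a Lipschitz symmetrizer depends on the position of the propagation cone $C_\rho$ relative to $T_\rho\Sigma$. The cone is called \emph{compatible} with $\Sigma$ if, along each component, either $C_\rho\subset T_\rho\Sigma$ or $C_\rho\cap T_\rho\Sigma=\{0\}$. In the first case $L$ is strongly hyperbolic \cite{MN}. In the second case Nishitani \cite{Ni} proved the same under an additional condition, which holds if $\Sigma$ is symplectic. For the incompatible case he analysed M\'etivier's example \cite{Me}
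\begin{equation}\label{eq:Met}
L_a=\D_t+\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}\D_x
+x\begin{pmatrix}0&a&1\\-a&0&0\\1+a^2&0&0\end{pmatrix}\D_y .
\end{equation}
It is ill-posed for $a\notin i[-1,1]$, $L^2$ well-posed for $a\in i(-1,1)$, and well-posed with loss of a derivative for $a=\pm i$. The proof uses explicit solutions. As far as we know, no criterion has been available beyond such examples.

We prove that \eqref{eq:Met} reflects a general law. At triple characteristics where $\Sigma$ cuts the cone, the sufficient condition of Theorem \ref{thm:Me} is also \emph{necessary}, even for $C^\infty$ well-posedness with a single lower order term. It reduces to linear algebra on $L_\rho$. The precise statement is Theorem \ref{thm:main}. It rests on two necessary conditions which hold for every multiplicity (Theorems \ref{thm:spec} and \ref{thm:hol}).

The results are stated in Section \ref{sec:res}. In Section \ref{sec:ill} we show that non-real eigenvalues of the quantized localization cause ill-posedness, and we give two mechanisms that produce eigenvalues. In Section \ref{sec:triple} we prove that an irreducible $3\times3$ localization escapes both only if it is symmetrizable. Section \ref{sec:well} contains the sufficiency proof and the example of multiplicity four.

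Several ideas come from elsewhere. Quantizing a localization to obtain necessary conditions goes back to Ivrii and Petkov \cite{IP} and H\"ormander \cite{Ho}; see \cite{BB,BN} for systems. High order approximate solutions are used as in Grenier's instability method \cite{Gr}. Our holonomy is the complex geometric phase of \cite{GW}. Proposition \ref{pro:krein} is a variant of Pontryagin's theorem on indefinite metrics \cite{Po}, and Lemma \ref{lem:nf} is a variant of Vinnikov's normal form for cubics \cite{Vi}. In one exceptional configuration we use W\"ustholz's analytic subgroup theorem \cite{Wu}.

\section{Propagation cone is cut by $\Sigma$}\label{sec:res}

Let $\rho\in\Sigma$ have multiplicity $m$. Let $N_\rho$ be the space of linear forms vanishing on $T_\rho\Sigma$, and write $\dim N_\rho={\rm codim}\,\Sigma=k+1$. Let $\Gamma_\rho$ be the component of $\D_\tau$ in $\{\det L_\rho\neq0\}$. The propagation cone is
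\[
C_\rho=\{H_f\mid f\in N_\rho,\ f\ge0\text{ on }\Gamma_\rho\},
\]
where $H_f$ is the Hamilton vector.

\begin{defi}\rm
We say that $\Sigma$ \emph{cuts the propagation cone} at $\rho$ if $T_\rho\Sigma$ meets the relative interior of $C_\rho$ but does not contain $C_\rho$.
\end{defi}

For $k=2$ this is an open condition. At any point where the cone is neither cut, nor contained in $T_\rho\Sigma$, nor transversal to it, $T_\rho\Sigma$ merely touches the boundary of the cone.

\begin{lem}\label{lem:basis}
If $\Sigma$ cuts the cone at $\rho$, then $N_\rho$ has a basis $b_0,\dots,b_k$ with the following properties. We have $\D_\tau b_0=1$ and $\D_\tau b_j=0$ for $j\ge1$. For some $r\ge1$ the only nonzero Poisson brackets are $\{b_j,b_{r+j}\}=-\{b_{r+j},b_j\}=1$, $1\le j\le r$. Finally
\[
L_\rho=b_0I-\sum_{j=1}^kb_jA_j ,
\]
where for $b\in\RR^k\setminus0$ the matrix $\sum b_jA_j$ has simple real eigenvalues, the largest of which is positive.
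\end{lem}

\begin{proof}
For $f\in N_\rho$ we have $H_f\in T_\rho\Sigma$ if and only if $\{f,N_\rho\}=0$. So the bracket on $N_\rho$ is nonzero, and its kernel contains a form $b_0$ which is positive on $\overline\Gamma_\rho\setminus T_\rho\Sigma$. Normalize $b_0$, and take a Darboux basis of $\{f\in N_\rho\mid\D_\tau f=0\}$. The last assertion holds because $\Gamma_\rho=\{b_0>\la_{\max}(\sum b_jA_j)\}$.
\end{proof}

We call $L_\rho$ \emph{symmetrizable} if one positive definite matrix $S$ makes all the $SA_j$ Hermitian. We call it \emph{irreducible} if the $A_j$ have no common invariant subspace other than $0$ and $\CC^m$. Irreducibility is automatic when $\det L_\rho$ is an irreducible polynomial. Both notions make sense at every $\rho\in\Sigma$, using any basis with $\D_\tau b_j=\delta_{0j}$.

As in \cite{Ni}, $C^\infty$ well-posedness of $L+B$ near the origin means the following. There are $t_*>0$ and a neighborhood $\omega$ of the origin such that, for $|\bar t|\le t_*$ and $f\in C_0^\infty(\omega)$ vanishing for $t<\bar t$, the equation $(L+B)u=f$ has exactly one solution $u\in C^\infty(\omega)$ vanishing for $t<\bar t$. We call $L$ \emph{$L^2$ well-posed near the origin} if it agrees there with a system on $\RR^{1+d}$ whose Cauchy problem is $L^2$ well-posed.

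Let $\Sigma_3$ be the union of the components of $\Sigma$ of multiplicity three and codimension at least three.

\begin{theo}\label{thm:main}
Suppose that all multiplicities are at most three. Suppose that $\Sigma_3$ has codimension three, that $L_\rho$ is irreducible for $\rho\in\Sigma_3$, and that $\Sigma$ cuts the propagation cone on a dense subset of $\Sigma_3$. Then the following are equivalent near the origin.
\begin{description}
\item[\rm(i)] The Cauchy problem for $L+B$ is $C^\infty$ well-posed for some $B$.
\item[\rm(ii)] $L$ is strongly hyperbolic.
\item[\rm(iii)] The Cauchy problem for $L$ is $L^2$ well-posed.
\item[\rm(iv)] $L$ has a Lipschitz symmetrizer.
\item[\rm(v)] $L_\rho$ is symmetrizable for every $\rho\in\Sigma_3$.
\end{description}
\end{theo}

For real coefficients the hypothesis on the codimension is automatic, since no real $3\times3$ symbol in three space variables is strictly hyperbolic \cite{FRS}.

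We turn to the necessary conditions. With the notation of Lemma \ref{lem:basis}, define the \emph{quantized localization}
\[
\cA_\rho(\zeta)=\sum_{j=1}^r(A_jD_{z_j}+A_{r+j}z_j)+\sum_{j>2r}A_j\zeta_j
\quad\text{on }L^2(\RR^r;\CC^m),\qquad \zeta\in\RR^{k-2r}.
\]
In the next three theorems we assume (i) or (iii). The point $\rho$ lies over a sufficiently small neighborhood of the origin, and $\Sigma$ cuts the cone at $\rho$.

\begin{theo}\label{thm:spec}
For any $m$ and $k$, the spectrum of $\cA_\rho(\zeta)$ is real for every $\zeta$.
\end{theo}

Let $k=2$. Let $\la_1<\dots<\la_m$ be the eigenvalues of $\xi A_1+xA_2$, and write $(x,\xi)=\varrho(\cos\theta,\sin\theta)$ and $\la_j=\varrho\hat\la_j(\theta)$. Choose smooth periodic right eigenvectors $r_j(\theta)$, with dual basis $\ell_j(\theta)$. The numbers
\[
\kappa_j=\re\int_0^{2\pi}\ell_j(\theta)r_j'(\theta)\,d\theta
\]
do not depend on this choice.

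\begin{theo}\label{thm:hol}
If $k=2$, then $\kappa_j=0$ for every $j$ such that $\hat\la_j$ has no zero. In particular $\kappa_m=0$.
\end{theo}

\begin{theo}\label{thm:triple}
If $k=2$ and $m=3$, then $L_\rho$ is symmetrizable or reducible.
\end{theo}

\begin{rem}\rm
The localization of \eqref{eq:Met} is symmetrizable exactly for $a\in i(-1,1)$ and reducible exactly for $a=\pm i$. So irreducibility cannot be dropped from Theorem \ref{thm:main}. Neither can the bound on the multiplicity (Section \ref{sec:ex}). We do not decide well-posedness for reducible localizations, or when $T_\rho\Sigma$ only touches the cone on an open part of $\Sigma_3$. Nor do we decide it for complex systems with ${\rm codim}\,\Sigma_3\ge4$.
\end{rem}

\section{Ill-posedness}\label{sec:ill}

We write $\Psi^j$ for the Weyl quantizations of symbols $a(Z)$, $Z\in\RR^{2r}$, with $|\D^\alpha a|\le C_\alpha\langle Z\rangle^{j-|\alpha|}$; see \cite[Chapter IV]{Sh}. Each term of the composition formula gains two orders. Operators of negative order are compact. An element of $\Psi^0$ which is invertible on $L^2$ has its inverse in $\Psi^0$. Operators in $\Psi^1$ are given their maximal domain in $L^2$. The Schwartz space $\cS$ is a core for them, so the symmetric ones are self-adjoint.

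\subsection{Non-real eigenvalues}

\begin{lem}\label{lem:disc}
The non-real spectrum of $\cA=\cA_\rho(\zeta)$ consists of isolated eigenvalues of finite algebraic multiplicity. The Riesz projection and the reduced resolvent at such an eigenvalue act continuously on $\cS$.
\end{lem}

\begin{proof}
For large $Z$, let $\Pi_j$ be the eigenprojections of the symbol of $\cA$. Then $S=\sum\Pi_j^*\Pi_j$ is a symmetrizer and a symbol of order $0$. Take an invertible $T\in\Psi^0$ with symbol $S^{1/2}$ modulo order $-2$. Then $T\cA T^{-1}$ is self-adjoint modulo $\Psi^{-1}$. The first assertion follows from the analytic Fredholm theorem.

Let $T_Z$ be the unitary phase space translations. The operator $T_Z\cA T_Z^{-1}-\cA$ is a constant matrix depending linearly on $Z$. Hence $Z\mapsto T_Z(\cA-z)^{-1}T_Z^{-1}$ is smooth in operator norm. Since $\cS$ is the space of smooth vectors for $T_Z$, the resolvent acts continuously on $\cS$, locally uniformly in $z$. The two operators in the statement are contour integrals of the resolvent.
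\end{proof}

\noindent
Proof of Theorem \ref{thm:spec}: Move the base point of $\rho$ to the origin, so that $\rho=(0,0,\bar\tau,\bar\xi)$. There are a neighborhood $\omega_0$ of this point and constants $C,s$ such that
\begin{equation}\label{eq:apriori}
\|u(t_1)\|_{L^2}\le C\,|(L+B)u|_{C^s(t\le t_1)},\qquad u\in C_0^\infty(\omega_0),\ t_1\in\RR .
\end{equation}
Under (iii) this is clear, with $B=0$. Under (i) it is the standard consequence of causality and the closed graph theorem \cite{IP,Ho}.

Suppose that $\cA=\cA_\rho(\zeta)$ has a non-real eigenvalue $E$. The reflection $z\mapsto-z$ turns $\cA_\rho(\zeta)$ into $-\cA_\rho(-\zeta)$, so we may assume that $\sigma=-\im E>0$. Put
\[
u=e^{i(\bar\tau t+\bar\xi\cdot x)/\eps^2}v(t/\eps,x/\eps).
\]
Then $\eps(L+B)$ acts on $v$ by an operator with Taylor expansion
\begin{equation}\label{eq:taylor}
\eps^{-1}L(\rho)+P_0+\eps P_1+\eps^2P_2+\cdots .
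\end{equation}
Here $P_j$ is a polynomial in $(t,x,D_t,D_x)$ of total degree at most $j+1$. In the splitting $\CC^M={\rm Ker}\,L(\rho)\oplus{\rm Range}\,L(\rho)$, the upper left block of $P_0$ is $L_\rho(t,x,D_t,D_x)$.

Write $b_0=\tau-\alpha t-\mu(x,\xi)$ and conjugate by $e^{i\alpha t^2/2}e^{it\mu(x,D_x)}$. This turns $b_0$ into $D_t$. It turns $b_j$, which commutes with $b_0$, into $b_j(0,x,D_x)$. The forms $b_j(0,x,\xi)$ are independent, since $\{b_0,t\}\neq0$. After a metaplectic transformation they become $D_z,z,y$, where $(z,y)\in\RR^r\times\RR^{k-2r}$ are some of the space variables. Neither conjugation raises the degrees of the $P_j$. Finally put $\eps=\delta^3$ and make the unitary substitution $y\to\zeta+\delta y$.

Now $\eps^jP_j$ is a polynomial in $\delta$ divisible by $\delta^{2j-1}$ for $j\ge1$. The operator $P_0$ is $O(\delta^{-1})$, and its upper left block is $D_t-\cA+O(\delta)$. Write $v=(v_I,\delta^2v_{II})$ and multiply the second block row by $\delta$. Then \eqref{eq:taylor} becomes a formal series
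\[
\sum_{j\ge0}\delta^j{\mathcal M}_j,\qquad
{\mathcal M}_0=\begin{pmatrix}D_t-\cA&0\\Q&L(\rho)\end{pmatrix},
\]
whose coefficients are differential operators with polynomial coefficients.

Let $\mathcal E$ be the space of functions $e^{iEt}p(t)$, where $p$ is a polynomial with coefficients in $\cS(\RR^d)$. Every ${\mathcal M}_j$ preserves $\mathcal E$. Moreover $D_t-\cA$ maps $\mathcal E$ onto itself. To see this we solve $(D_t-(\cA-E))p=q$ using Lemma \ref{lem:disc}. On the range of the Riesz projection $\cA-E$ is nilpotent, and Duhamel's formula gives a polynomial. On its kernel we take the finite sum $p=-\sum_l(\cA-E)^{-l-1}D_t^lq$. Since $L(\rho)$ is invertible on its range, ${\mathcal M}_0$ is onto as well.

We therefore obtain a formal solution $\sum\delta^jv_j$ with $v_j\in\mathcal E$. The first component of $v_0$ is $e^{iEt}$ times a Schwartz eigenfunction. Truncate the series at a high order and let
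\[
0\le t\le T+1,\qquad T=K\log(1/\eps).
\]
On this interval every power of $t$ is $O(\delta^{-1/2})$. Undo the conjugations and call the result $v_\eps$. Then $\|v_\eps(t)\|\ge ce^{\sigma t}$ for small $\eps$, and $v_\eps$ decays rapidly on the scale $|x|\sim\delta^{-1}(1+t)\ll\eps^{-1}$. Hence the Taylor remainders in \eqref{eq:taylor} contribute errors $O(\eps^ne^{\sigma t})$ in $C^s$, with $n$ as large as we please. So does a fixed cutoff in the original variable $x$.

Multiply also by a function of the scaled time which vanishes for $t\le0$ and $t\ge T+1$ and equals $1$ on $[1,T]$. Then \eqref{eq:apriori} with $t_1=\eps T$ gives
\[
\eps^{d/2}e^{\sigma T}\le C'\big(\eps^{-s'}+\eps^{n-s'}e^{\sigma T}\big),
\]
where $s'$ is independent of $n$ and $K$. If $n$ and $\sigma K$ both exceed $s'+d/2$, this fails as $\eps\to0$. \qed

\subsection{Holonomy}

From now until the end of Section \ref{sec:triple} we take $k=2$ and write
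\[
\cA=\cA_+=A_1D_x+A_2x,\qquad \cA_-=-A_1D_x+A_2x,\qquad x\in\RR .
\]
The localization at the antipodal point $(t,x,-\tau,-\xi)$ of $\rho$ is $L_\rho$ composed with the antisymplectic map $(t,x,\tau,\xi)\mapsto(-t,-x,\tau,\xi)$. Its quantization is $\cA_-$. Thus Theorem \ref{thm:spec} applies to both $\cA_+$ and $\cA_-$.

Multiplying $r_1$ by some $e^{in\theta}$, we may assume that $\det(r_1,\dots,r_m)$ has winding number zero.

\begin{lem}\label{lem:diag}
There is an invertible $U\in\Psi^0$ with principal symbol $U_0=(r_1,\dots,r_m)$ such that
\[
U^{-1}\cA U\equiv{\rm diag}(\la_j+\beta_j)^w \mod\Psi^{-3},\qquad
\beta_j=i\varrho^{-2}\la_j\,\ell_jr_j' .
\]
\end{lem}

\begin{proof}
Put $A=\xi A_1+xA_2$ and $\Lambda={\rm diag}(\la_j)$, and seek the symbol of $U$ as $U_0+U_{-2}$. The equation of order $-1$ is
\[
AU_{-2}-U_{-2}\Lambda+\tfrac1{2i}\big(\{A,U_0\}-\{U_0,\Lambda\}\big)=U_0\,{\rm diag}(\beta_j).
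\]
If $f$ is homogeneous of degree one, then $\{f,g(\theta)\}=-\varrho^{-2}fg'$. After multiplication by $U_0^{-1}$, the diagonal part of the equation gives $\beta_j$, and the off-diagonal part determines $U_{-2}$. The index of $U$ is zero, because the winding number of $\det U_0$ is zero \cite[Section 19.3]{Ho3}. So a smoothing operator of finite rank makes $U$ invertible.
\end{proof}

We use the Bohr--Sommerfeld rule \cite{HR}. Let $H=(\la+\beta)^w$ be scalar, where $\la>0$ and $\beta$ are real and, for large $\varrho$, homogeneous of degrees $1$ and $-1$. Let $\cV$ be the area of $\{\la\le1\}$, with $\la$ extended homogeneously. Then the eigenvalues $\mu_n$ of $H$ satisfy, for a real constant $\gamma$,
\begin{equation}\label{eq:BS}
\cV\mu_n^2/2\pi=n+\gamma+o(1).
\end{equation}

Theorem \ref{thm:hol} follows from Theorem \ref{thm:spec} and the next proposition.

\begin{prop}\label{pro:hol}
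If $\hat\la_j$ has no zero and $\kappa_j\neq0$, then $\cA$ has infinitely many non-real eigenvalues.
\end{prop}

\begin{proof}
Call an index $i$ elliptic if $\hat\la_i$ has no zero. Since $\hat\la_{m+1-j}(\theta+\pi)=-\hat\la_j(\theta)$ and $\kappa_{m+1-j}=\kappa_j$, we may assume that $\la_j>0$.

Multiplying $r_i$ by a positive function, we can arrange that $\re\ell_ir_i'=\kappa_i\omega_i$, where $\omega_i(\theta)$ is any smooth function with integral $1$. For elliptic $i$ take $\omega_i$ proportional to $\hat\la_i^{-2}$. Then $\im\beta_i=c_i/\la_i$ with a constant $c_i$, and $c_j\ne0$. For the other $i$ take $\omega_i$ proportional to $(\hat\la_i^2+\delta)^{-1}$. The integral of this function tends to infinity as $\delta\to0$. So for any given $\eps>0$ we can achieve
\[
|\la_i\,\im\beta_i|=|\kappa_i|\hat\la_i^2\omega_i\le\eps .
\]

Let $H_i=(\la_i+\re\beta_i)^w$. For elliptic $i$, make $H_i$ invertible by a smoothing perturbation and put $N_i=H_i+\sqrt{-1}\,c_iH_i^{-1}$. For the other $i$ put $N_i=H_i$. Then $N={\rm diag}(N_i)$ is normal, and $U^{-1}\cA U=N+W$ with $W\in\Psi^{-1}$. The principal symbol of $WN$ is bounded by $\eps$. Hence $WN=W_1+W_2$ with $\|W_1\|\le2\eps$ and $W_2\in\Psi^{-2}$.

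Suppose that $c_j>0$; the other case is its mirror image. Fix $c'\in(0,c_j)$ different from all the $c_i$. Let $R$ be large. By \eqref{eq:BS} and the pigeonhole principle, there are $a\in[R,2R]$ and $b\in[3R,4R]$ at distance at least $c/R$ from the spectra of all the elliptic $H_i$. Here $c>0$ is independent of $\eps$ and $R$. The region
\[
\Omega=\{a<\re z<b,\quad c'/\re z<\im z<1\}
\]
contains a finite positive number of eigenvalues of $N$. On $\D\Omega$ we have $\|(N-z)^{-1}\|\le CR$, with $C$ independent of $\eps$. Apply the identity
\begin{equation}\label{eq:res}
W(N-z)^{-1}=z^{-1}\big(WN(N-z)^{-1}-W\big),
\end{equation}
first to $W$ and then to $W_2$. It gives $\|W(N-z)^{-1}\|\le2C\eps+O(1/R)$ on $\D\Omega$. For small $\eps$ and large $R$ this is less than $1$. Then the Riesz projection of $N+sW$ for $\Omega$ has constant rank for $0\le s\le1$, so $\cA$ has an eigenvalue in $\Omega$.
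\end{proof}

\subsection{Indefinite symmetrizers}

Let $m=3$ and $\la_3>0$. Suppose that $JA_1$ and $JA_2$ are Hermitian for an invertible \emph{indefinite} Hermitian matrix $J$. The $r_j$ are $J$-orthogonal, so the numbers $r_j^*Jr_j$ do not vanish. The first and the third have the same sign, since $r_1(\theta+\pi)$ is parallel to $r_3(\theta)$. Replacing $J$ by $-J$ if necessary, we normalize
\[
U_0^*JU_0=J_0={\rm diag}(1,-1,1).
\]

\begin{prop}\label{pro:krein}
In this situation let $\cV$ be the area of $\{\la_3\le1\}$. There is $\gamma\in\RR$ with the following properties.
\begin{description}
\item[\rm(a)] For every large $n$, $\cA$ has an $L^2$ eigenfunction whose eigenvalue $E_n$ satisfies $\re E_n>0$ and $\cV E_n^2/2\pi=n+\gamma+o(1)$.
\item[\rm(b)] Suppose that $\hat\la_2$ has exactly two zeros, both simple. Then along any sequence of real eigenvalues $E\to+\infty$ with eigenfunctions in $\cS$, we have $\cV E^2/2\pi-\gamma\to0$ modulo $\ZZ$.
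\end{description}
\end{prop}

\begin{proof}
Our normalization gives $\re\ell_jr_j'=0$, so the $\beta_j$ are real. Thus $\cD=U^{-1}\cA U=H+W$, where $H={\rm diag}(H_j)$ is self-adjoint and $W\in\Psi^{-3}$. Let $\mu_n$ and $\gamma$ be as in \eqref{eq:BS} for $H_3$. The operator $G=U^*JU$ is invertible and self-adjoint, $G-J_0\in\Psi^{-2}$, and $G\cD$ is symmetric.

(a) For $0<\sigma\le1$ put
\[
\cD_\sigma=\cD+i\sigma G^{-1}=H+i\sigma J_0+W_\sigma .
\]
The $W_\sigma$ are bounded in $\Psi^{-2}$. Since $H_1$ and $H_3$ have compact resolvent, the spectrum of $\cD_\sigma$ in $\im z>-\sigma$ is discrete.

Let $\varrho_n=\mu_n^{-3/2}$ and $0<\sigma\le\varrho_n$. Let $\Omega_n$ be the half disc $|z-\mu_n|<2\varrho_n$, $\im z>0$. By \eqref{eq:BS}, the distance from $\mu_n$ to the other $\mu_l$ is much larger than $\varrho_n$.

Suppose that $\cD_\sigma u=zu$ with $\|u\|=1$ and $z\in\overline\Omega_n$. Pairing with $Gu$ gives $\sigma=\im z\,(Gu,u)$. Hence $\im z>0$ and $(Gu,u)>0$. For $K\in\Psi^{-2}$ we have $Ku=z^{-2}K\cD_\sigma^2u=O(\mu_n^{-2})$. Therefore
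\[
(J_0u,u)\ge-C\mu_n^{-2},\qquad \|(H+i\sigma J_0-z)u\|\le C\mu_n^{-2}.
\]
As $H_1$ is bounded above, $u_1=o(1)$, and the first inequality then gives $\|u_3\|\ge1/2$. With $e_n$ the normalized eigenfunction of $H_3$, the second inequality now yields
\begin{equation}\label{eq:close}
|z-\mu_n-i\sigma|\le C\mu_n^{-2},\qquad |(u_3,e_n)|\ge1/3 .
\end{equation}
Consequently $\cD_\sigma$ has no spectrum on $\D\Omega_n$ for large $n$. The number of its eigenvalues in $\Omega_n$ is therefore independent of $\sigma\in(0,\varrho_n]$.

Take $\sigma=\varrho_n$. The normal operator $N=H+i\sigma J_0$ has one eigenvalue in $\Omega_n$, and $\|(N-z)^{-1}\|\le\varrho_n^{-1}$ on $\D\Omega_n$. Using \eqref{eq:res} twice we get $\|W_\sigma(N-z)^{-1}\|=O(\mu_n^{-1/2})$ there. So the number of eigenvalues is one.

Now let $\sigma\to0$ and take a weak limit of the normalized eigenfunctions. It is nonzero by \eqref{eq:close}, and it is an eigenfunction of $\cD$ with eigenvalue in $\overline\Omega_n$. Together with \eqref{eq:BS} this proves (a).

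(b) Write $\hat\la_2=f(\theta)\cos(\theta-\theta_0)$, with $f$ smooth and nowhere zero. Let $K\in\Psi^1$ be symmetric with principal symbol $\varrho f(\theta)\sin(\theta-\theta_0)$. The principal symbol of $i[H_2,K]$ is $-f^2$.

Let $\cD u=Eu$ with $u\in\cS$ and $\|u\|=1$. As above, $Wu$ and $KWu$ are $O(E^{-2})$. Since $(H_2-E)u_2=-(Wu)_2$,
\[
|([H_2,K]u_2,u_2)|\le2\|K(H_2-E)u_2\|=O(E^{-2}).
\]
G\aa rding's inequality, whose remainder lies in $\Psi^{-2}$, gives $\|u_2\|^2=O(E^{-2})$. Also $u_1=o(1)$. Hence $\|u_3\|\to1$, and $E$ lies within $O(E^{-2})$ of some $\mu_n$.
\end{proof}

\section{Triple characteristics}\label{sec:triple}

Theorem \ref{thm:triple} follows from Theorem \ref{thm:spec}, applied at $\rho$ and at its antipode, and from the following result.

\begin{theo}\label{thm:model}
Let $A_1,A_2$ be an irreducible pair of $3\times3$ matrices. Suppose that for $(x,\xi)\ne0$ the matrix $\xi A_1+xA_2$ has simple real eigenvalues, the largest of which is positive. If neither $\cA_+$ nor $\cA_-$ has a non-real eigenvalue, then the pair is symmetrizable.
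\end{theo}

\subsection{Normal form}

Put $\ell\!\!\ell=\tau I-\xi A_1-xA_2$ and $h=\det\ell\!\!\ell$. The projective cubic $\cC=\{h=0\}$ has no real singular point. So it is either smooth, or the union of a smooth conic and a line with no real point in common. Its real points form the oval $O=\{\tau=\la_3\}$, which does not meet $\tau=0$, and the one-sided branch $\{\tau=\la_2\}$.

Call a real point of $\cC$ a \emph{flex} if its tangent has contact of order at least three or is a component of $\cC$. Flexes exist. Given a flex $p$, take real linear coordinates with $p=(0:1:0)$ and with tangent $Z=0$. After completing the square in $Y$, the polynomial $h$ is proportional to
\begin{equation}\label{eq:W}
ZY^2-g(X,Z),\qquad g=g_3X^3+g_2X^2Z+g_1XZ^2+g_0Z^3 .
\end{equation}
Here $X$ can be any linear form vanishing at $p$ and independent of $Z$, and $Y$ can be rescaled at will. The curve is smooth exactly when $g_3\ne0$. The oval does not meet $Z=0$.

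\begin{lem}\label{lem:nf}
There are constant invertible matrices $P,Q$ such that $\ell\!\!\ell=P\cL Q$, where
\begin{equation}\label{eq:nf}
\cL=\begin{pmatrix}b&Y-a&0\\Y+a&c&X\\0&X&-Z\end{pmatrix},\qquad g=Z(a^2+bc)+bX^2,
\end{equation}
and $a,b,c$ are complex linear forms in $(X,Z)$. If $g_3\neq0$ we may take $b=g_3(X-sZ)$ and $a=wZ$, with $w^2=g(s,1)$. If $g_3=0$ we may take $a=a_1X$ and $b=(g_2-a_1^2)Z\neq0$.
\end{lem}

\begin{proof}
Since $p$ is a smooth point, the coefficient of $Y$ has rank two. Make it ${\rm diag}(1,1,0)$. By \eqref{eq:W} the $(3,3)$ entry is then a nonzero multiple of $Z$. Row and column operations bring the matrix to the form
\[
\begin{pmatrix}Y-F(X,Z)&Xq_1\\Xq_2&Z\end{pmatrix},
\]
with a constant column $q_1$ and a constant row $q_2$. Both are nonzero by irreducibility. The determinant has no term linear in $Y$, so ${\rm tr}\,F=0$ and $q_2q_1=0$. We may therefore take
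\[
q_1={}^t(0,1),\qquad q_2=(1,0),\qquad F=\begin{pmatrix}a&b\\c&-a\end{pmatrix}.
\]
Again $b\neq0$ by irreducibility. Conjugating $F$ by a lower unipotent matrix preserves $q_1,q_2$ and adds an arbitrary multiple of $b$ to $a$. This gives the stated normalizations. Exchanging the first two columns and changing signs gives \eqref{eq:nf}.
\end{proof}

\begin{lem}\label{lem:herm}
If $\kappa_3=0$, then in the normalization of Lemma \ref{lem:nf} the forms $b,c$ are real and $a$ is purely imaginary. Thus $\cL$ is Hermitian.
\end{lem}

\begin{proof}
Parametrize $O$ by a curve $q(\theta)$ in $\RR^3$, and let $\ell,r$ be left and right null vectors of $\cL(q)$. Consider the two linear forms
\[
n\mapsto\ell\cL(n)r,\qquad n\mapsto\ell\cL(n)r'-\ell'\cL(n)r .
\]
Both vanish at $n=q$. Both vanish at $n=q'$ too, because $\cL(q')r=-\cL(q)r'$ and $\ell\cL(q')=-\ell'\cL(q)$. Hence
\[
\vartheta=\frac{\ell\cL(n)\,dr-d\ell\,\cL(n)r}{2\,\ell\cL(n)r}
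\]
is independent of $n$. Rescaling $\ell$ or $r$ changes $\re\vartheta$ by an exact form. Taking $n=\D_\tau$ shows that $\kappa_3=\re\oint_O\vartheta$.

Now work in the chart $Z=1$, and take $n=\D_Y$ with
\[
r={}^t(Y-a,-b,-bX),\qquad \ell=(Y+a,-b,-bX).
\]
If $b\ne0$ on $O$, this gives $\vartheta=(a\,db-b\,da)/(2bY)$.

If $g_3=0$, then $\vartheta=-a_1\,dX/2Y$. The integral $\oint_OdX/Y$ is real and nonzero, so $\re a_1=0$. The assertion follows from \eqref{eq:nf}.

Let $g_3\ne0$. Rescale $X$ so that $g(X)=g(X,1)=(X-e_1)(X-e_2)(X-e_3)$ with $e_1<e_2<e_3$. The oval lies over $[e_1,e_2]$. For $s\notin[e_1,e_2]$ we get $\kappa_3=\pm\re\Phi$, where
\[
\Phi=w\int_{e_1}^{e_2}\frac{dX}{(s-X)\sqrt{g(X)}} .
\]
Up to sign, $\re\Phi$ is unchanged under $w\to-w$ and under $(s,w)\to(\bar s,\bar w)$. So it suffices to consider $\im s\ge0$ and the branch of $w=\sqrt{g(s)}$ which is positive for $s>e_3$.

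The function $\re\Phi$ is harmonic in $\im s>0$ and is $O(|s|^{1/2})$. It is continuous up to the real axis, because $\kappa_3$ depends continuously on $(s,w)$. On the real axis it vanishes where $g(s)\le0$, and it is positive for $s>e_3$.

For $e_1<s<e_2$ we have $w=-\sqrt{g(s)}$, and $\re\Phi$ is a principal value integral. The principal value integral of $(X-s)^{-1}((X-e_1)(e_2-X))^{-1/2}$ over $[e_1,e_2]$ is zero. Hence
\[
\re\Phi=\sqrt{g(s)}\int_{e_1}^{e_2}\frac{(e_3-X)^{-1/2}-(e_3-s)^{-1/2}}{(X-s)\sqrt{(X-e_1)(e_2-X)}}\,dX>0 .
\]
By the Phragm\'en--Lindel\"of principle, $\re\Phi>0$ in $\im s>0$. So $\kappa_3=0$ forces $s\in\RR$ and $w^2=g(s)\le0$. Then $c$ is real by \eqref{eq:nf}.
\end{proof}

\subsection{Two auxiliary lemmas}

\begin{lem}\label{lem:osc}
Let $v'=x^\alpha F(x)v$ for large $x$, where $F'$ is integrable. Suppose that $F(x)$ and $F(\infty)$ have simple, purely imaginary eigenvalues. If $v\neq0$, then $|v|$ is bounded away from zero.
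\end{lem}

\begin{proof}
Let $\Pi_j$ be the eigenprojections of $F$. Then $e=\sum|\Pi_jv|^2$ is comparable to $|v|^2$, and $|e'|\le C|F'|e$.
\end{proof}

We next recall the analytic subgroup theorem \cite{Wu}, \cite[Chapter 6]{HW}. Let $\mathcal G$ be a connected commutative algebraic group over $\Qb$. Let $u\in{\rm Lie}\,\mathcal G(\CC)$ satisfy $\exp u\in\mathcal G(\Qb)$. If a linear form defined over $\Qb$ vanishes at $u$, then it vanishes on the Lie algebra of a connected algebraic subgroup $\mathcal H$ with $u\in{\rm Lie}\,\mathcal H(\CC)$.

\begin{lem}\label{lem:period}
Let $\varphi$ be a meromorphic differential on an elliptic curve $\cC$, both defined over $\Qb$. Consider the cycles that avoid the poles of $\varphi$ and on which $\varphi$ has period zero. Their classes form a subgroup of $H_1(\cC,\ZZ)$ which is either zero or of finite index.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the generalized Jacobian of $\cC$ whose modulus is the polar divisor of $\varphi$ \cite[Chapter V]{Se}. It maps onto $\cC$. The kernel of its exponential map is $H_1(\cC\setminus\{\text{poles}\},\ZZ)$. The differential $\varphi$ defines a linear form over $\Qb$ on ${\rm Lie}\,\mathcal G$, whose values on this kernel are the periods.

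Let $u$ be a cycle with period zero and with nonzero class in $H_1(\cC,\ZZ)$, and let $\mathcal H$ be given by the theorem. The image of $u$ in ${\rm Lie}\,\cC$ is nonzero, so $\mathcal H$ maps onto $\cC$. Hence $\pi_1(\mathcal H)$ maps onto a subgroup of finite index in $H_1(\cC,\ZZ)$. All the elements of $\pi_1(\mathcal H)\subset{\rm Lie}\,\mathcal H$ have period zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

By Proposition \ref{pro:hol} we have $\kappa_3=0$. So $\cL$ is Hermitian for every choice of the flex and of the coordinates. With $J=Q^*P^{-1}$, the matrix $J\ell\!\!\ell=Q^*\cL Q$ is Hermitian. That is, $J$, $JA_1$ and $JA_2$ are Hermitian. If $J$ is definite, we are done.

Suppose that $J$ is indefinite. Then Proposition \ref{pro:krein}(a) applies, and by hypothesis all the eigenvalues $E_n$ are real. We show that this is impossible. The line $\tau=0$ contains a real point of $\cC$, and we distinguish three cases.

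\medskip
\noindent\emph{Case 1: some real point of $\cC$ on $\tau=0$ is not a flex.}
After a linear symplectic change of $(x,\xi)$, this point is $\tau=x=0$. In a $J$-orthonormal eigenbasis of $A_1$ we have $J={\rm diag}(1,1,-1)$ and
\[
\cA=\begin{pmatrix}\Lambda D_x+xF&xq\\-xq^*&\delta x\end{pmatrix}.
\]
Here $\Lambda$ is real, diagonal and invertible, $F$ is Hermitian, and $\delta$ is real. The tangent at the point is $\tau=\delta x$. On it $h=\pm x^2\xi\det\Lambda\cdot q^*\Lambda^{-1}q+O(x^3)$. Hence $q^*\Lambda^{-1}q\ne0$.

Let $(v,v_3)\in L^2$ be an eigenfunction with real eigenvalue $E\ne0$. Then $v\in H^1_{\rm loc}$, and
\[
(\delta x-E)v_3=xq^*v,\qquad \Lambda D_xv=\Big(E-xF-\frac{x^2qq^*}{\delta x-E}\Big)v .
\]
If $\delta=0$, Lemma \ref{lem:osc} with $\alpha=2$ gives $v=0$.

Let $\delta\ne0$ and $x_0=E/\delta$. The quantity $v^*\Lambda v$ is constant on each side of $x_0$ and is integrable, so it vanishes. Also $q^*v(x_0)=0$, since $v_3\in L^2$. Thus $v(x_0)\in\CC^2$ is null for $\Lambda$, and it is $\Lambda$-orthogonal to the non-null vector $\Lambda^{-1}q$. Hence $v(x_0)=0$.

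But $x_0$ is a regular singular point, with the distinct purely imaginary exponents $0$ and $-ix_0^2\delta^{-1}q^*\Lambda^{-1}q$. So no nonzero solution tends to zero at $x_0$. Hence $v=0$, and then $v_3=0$. This contradicts the existence of the $E_n$.

\medskip
In the remaining cases all real points of $\cC$ on $\tau=0$ are flexes. We use the normal form at one of them and write $a=i\nu$, with $\nu$ a real linear form. Suppose that $Y$ acts as differentiation $D$, and that $X$ and $Z$ act by multiplication. In terms of $f=u_2$ and $\psi=-iu_1$, the equation $\cL u=0$ reads $Zu_3=Xf$ and
\begin{equation}\label{eq:ode}
\begin{pmatrix}f\\\psi\end{pmatrix}'=F\begin{pmatrix}f\\\psi\end{pmatrix},\qquad
F=\begin{pmatrix}-\nu&b\\-c-X^2/Z&\nu\end{pmatrix},\qquad \det F=g/Z .
\end{equation}

\medskip
\noindent\emph{Case 2: the tangent at the flex is $\tau=0$.}
Take $Z=\tau$. After rescaling $Y$ and a linear symplectic change of $(x,\xi)$, we have $X=x+x_0\tau$ and $Y=\xi+y_0\tau$. At $\tau=E$ the constants $x_0E$ and $y_0E$ are removed by a phase space translation.

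Suppose that $g_3\ne0$ and that $E\ne0$ is real. Put $f=|x|^{-1/4}\tilde f$ and $\psi=|x|^{1/4}\tilde\psi$. On the half line $g_3Ex>0$, Lemma \ref{lem:osc} applies to $(\tilde f,\tilde\psi)$ with $\alpha=3/2$. It gives $|f|^2+|\psi|^2\ge c_0|x|^{-1/2}$ for large $|x|$, with $c_0>0$. So there is no $L^2$ eigenfunction, a contradiction.

Suppose that $g_3=0$. We can choose $X$ so that $g=Z(g_0Z^2-X^2)$ with $g_0>0$. Then
\[
a=i\nu_1X,\qquad b=(\nu_1^2-1)Z,\qquad c=g_0Z/(\nu_1^2-1).
\]
The signature of $\cL$ is constant inside the oval. So $\cL(0,0,1)$ is indefinite, which means that $|\nu_1|>1$. For $\cA_\pm$ we have $Y=\pm D_x$, and eliminating $u_1$ and $u_3$ gives
\[
(D_x^2+x^2\mp\nu_1)f=g_0E^2f .
\]
For one choice of sign, $f=e^{-x^2/2}$ is a solution with $g_0E^2=1-|\nu_1|<0$. A polynomial times a Gaussian stays in $\cS$ under complex phase space translations. So $\cA_+$ or $\cA_-$ has a non-real eigenvalue, a contradiction.

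\medskip
\noindent\emph{Case 3: the tangent at the flex is not $\tau=0$.}
Take $X=\tau$. As before, for real $E\neq0$ we may assume that $X=E$, $Z=y$ and $Y=D_y$. We have $g_0\ne0$, since otherwise $(0:0:1)$ would be a real point of $\cC$ on $\tau=0$ which is not a flex.

If $g_0>0$, Lemma \ref{lem:osc} with $\alpha=1$ excludes $L^2$ solutions. So let $g_0<0$.

For an $L^2$ eigenfunction, $(f,\psi)$ lies in $H^1_{\rm loc}$ and is continuous at $y=0$. The residue of $F$ at $y=0$ is nilpotent and nonzero. The solutions that stay bounded there are the multiples of one holomorphic solution, which has value $(0,1)$ at $y=0$. Hence $(f,\psi)$ is entire and $f(0)=0$.

\smallskip
\emph{Case 3a: $g_3=0$.}
The conic has real points, but none on $Z=0$ or $X=0$. So $g_2<0$ and $g_1\ne0$. Here $\nu=\nu_1E$ and $b$ is a multiple of $y$. Thus $f=O(y^2)$, and \eqref{eq:ode} gives
\[
-f''+f'/y+\big(|g_2|E^2-g_1Ey+|g_0|y^2+\nu_1E/y\big)f=0 .
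\]
Restrict to the half line $g_1Ey<0$ and put $\varrho=|Ey|$. Then $f/y^2$ is a radial eigenfunction, with eigenvalue $0$, of the operator
\[
-\Delta+|g_2|\pm\nu_1/\varrho+E^{-2}|g_1|\varrho+E^{-4}|g_0|\varrho^2\qquad\text{on }\RR^4 .
\]
Each eigenvalue of this operator increases strictly with $E^{-2}$, so it vanishes at most once. It is bounded below by the corresponding min--max value of $-\Delta+|g_2|\pm\nu_1/\varrho$. Only finitely many of those values are nonpositive. So $\cA$ has only finitely many real eigenvalues, a contradiction.

\smallskip
\emph{Case 3b: $g_3\ne0$.}
Define real constants $\omega>0$, $\alpha$ and $\chi$ by the expansion
\begin{equation}\label{eq:exp}
\sqrt{-g(E,y)/y}=\omega y+\alpha E-\chi E^2/y+O(y^{-2}).
\end{equation}
We use the asymptotic theory at an irregular singular point \cite[Chapter IV]{Wa}. The solution which decays as $y\to+\infty$ is asymptotic to a nonzero constant vector times $e^{-\omega y^2/2-\alpha Ey}y^{\chi E^2}$ in the sector $|\arg y|\le2\pi/3$. The same holds around the negative axis. By Liouville's theorem, an eigenfunction therefore has the form
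\begin{equation}\label{eq:poly}
(f,\psi)=e^{-\omega y^2/2-\alpha Ey}\,p(y),\qquad p\text{ a polynomial of degree }\chi E^2 .
\end{equation}
The polynomial is not constant, since $f(0)=0$ would then give $f=\psi=0$. So $\chi>0$. Conversely, a solution of \eqref{eq:ode} of the form \eqref{eq:poly} has $f(0)=0$, and it yields an eigenfunction in $\cS$.

The numbers $\chi E_n^2$ are integers, and their successive differences tend to $2\pi\chi/\cV$. Hence this limit is a positive integer $q$. For large $n$, the numbers $\chi E_n^2$ run through an infinite arithmetic progression $\mathcal N$ with difference $q$.

We now pass to algebraic coefficients. Take as unknowns the real coefficients of $\nu,b,c$, together with $\omega$, $\alpha$ and $\chi^{-1/2}$. By \eqref{eq:exp} they are linked by polynomial equations over $\mathbb Q$. For each $n\in\mathcal N$, equation \eqref{eq:ode} with $E=\sqrt{n/\chi}$ has a nonzero solution $e^{-\omega y^2/2-\alpha Ey}p$ with $\deg p\le n$. This is expressed by the vanishing of certain minors, which are polynomials in the unknowns with real algebraic coefficients.

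By Hilbert's basis theorem, finitely many of all these equations imply the others. By the Tarski--Seidenberg principle, they have real algebraic solutions arbitrarily close to the given one. Strict hyperbolicity, the positivity of $\la_3$, the indefiniteness of $J$, and the conditions $g_0<0$, $g_3\ne0$ are all open. So we may assume that the coefficients of $\cL$ are algebraic and that $\sqrt{n/\chi}$ is an eigenvalue, with eigenfunction in $\cS$, for every $n\in\mathcal N$. From now on $\cV$ and $\chi$ refer to this new system.

On $\tau=0$ the polynomial $h$ is proportional to $Z(Y^2-g_0Z^2)$. So $\hat\la_2$ has exactly two zeros, both simple. Proposition \ref{pro:krein}(b) gives
\begin{equation}\label{eq:rat}
q\cV\in2\pi\chi\,\ZZ .
\end{equation}

Let $\varphi$ be the differential on $\cC$ which equals $Y\,dZ$ in the chart $X=1$. In the chart $Z=1$ it is $-Y\,dX/X^3$. Its period on $O$ is $\pm\cV$. Its only poles are the two points over $X=0$. By \eqref{eq:exp} the periods around them are $\pm2\pi\chi$, which are real. By \eqref{eq:rat}, some cycle with class $q[O]\ne0$ has period zero. By Lemma \ref{lem:period}, every class in $H_1(\cC,\ZZ)$ then has a nonzero multiple represented by a cycle with period zero. Hence all the periods of $\varphi$ are real.

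Changing the sign of $X$ if necessary, assume that $g_3>0$. Let $e_1<e_2<e_3$ be the roots of $g(X,1)$. One of the intervals $(-\infty,e_1]$ and $[e_2,e_3]$ does not contain $0$. The closed cycle over that interval has period
\[
\pm2i\int\frac{\sqrt{|g(X,1)|}}{|X|^3}\,dX,
\]
which is not real. This contradiction proves the theorem. \qed

\section{Well-posedness}\label{sec:well}

\subsection{Proof of Theorem \ref{thm:main}}

Clearly (ii) implies (i).

Assume (i) or (iii). By Theorem \ref{thm:triple}, $L_\rho$ is symmetrizable for a dense set of $\rho\in\Sigma_3$ over a neighborhood of the origin. At any other point, a limit of symmetrizers of norm one is a nonzero positive semidefinite symmetrizer. Its kernel is invariant under the $A_j$, so it is definite by irreducibility. This proves (v).

Assume (iv). Compose the coefficients and the symmetrizer with a smooth map of $\RR^{1+d}$ into a small ball, which has bounded derivatives and is the identity near the origin. Theorem \ref{thm:Me} then gives (ii) and (iii).

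It remains to prove that (v) implies (iv). Symmetrizers can be patched by a partition of unity, so we work near one point $(0,0,\bar\xi)$. There $A$ can be smoothly block diagonalized according to the distinct eigenvalues of $A(0,0,\bar\xi)$. Consider a block $\tilde A$ of size $m\ge2$. At the points of $\Sigma$ it is scalar, by semisimplicity. So the corresponding piece of $\Sigma$ is $\{\tau=\mu,\ b=0\}$, where $\mu={\rm tr}\,\tilde A/m$ and $(y,b)$, $b\in\RR^k$, are coordinates in the space of $(t,x,\xi)$. Moreover
\[
\tilde A=\mu I+\sum_{j=1}^kb_j\tilde A_j(y,b)
\]
with smooth traceless $\tilde A_j$. Up to similarity, the $\tilde A_j(y,0)$ are the coefficients of the localization.

We claim that the $\tilde A_j(y,0)$ have a common positive definite symmetrizer $S_0(y)$ which is smooth in $y$.
\begin{itemize}
\item For $k\le1$ this is clear, since there is at most one matrix and its eigenvalues are simple.
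\item For $m=2$ we have $(\sum b_j\tilde A_j(y,0))^2=q(y,b)I$, with $q$ a positive definite quadratic form in $b$. After a smooth linear change of $b$, the matrices are anticommuting involutions. Average the Euclidean inner product over the finite group they generate.
\item In the remaining case we are on $\Sigma_3$. By (v) and Schur's lemma, the Hermitian solutions of $S\tilde A_j=\tilde A_j^*S$ form a line. This line depends smoothly on $y$, and we take its element of trace one.
\end{itemize}

For $k=0$ there is nothing more to prove. Otherwise, for $\omega\in S^{k-1}$ and small $b$, let $\Pi_i(y,b,\omega)$ be the eigenprojections of $\sum\omega_j\tilde A_j(y,b)$. They are smooth, since the eigenvalues are simple. Put
\[
\tilde S(y,b,\omega)=\sum_i\Pi_i^*S_0(y)\Pi_i .
\]
Then $S=\tilde S(y,b,b/|b|)$ is a uniformly positive symmetrizer of $\tilde A$ for $b\neq0$. At $b=0$ the $\Pi_i$ are orthogonal for $S_0$, so $\tilde S(y,0,\omega)=S_0(y)$. Hence
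\[
S=S_0(y)+\sum_jb_jF_j(y,b,b/|b|)
\]
with smooth $F_j$. This function is Lipschitz. \qed

\subsection{Example of multiplicity four}\label{sec:ex}

Let $Z=D_x-ixD_y$ and $Z^*=D_x+ixD_y$, and consider
\[
L=D_t-A,\qquad
A=\begin{pmatrix}0&Z&0&0\\Z^*&0&-Z&0\\0&Z^*&0&16Z\\0&0&Z^*&0\end{pmatrix}.
\]
With $\varrho^2=\xi^2+x^2\eta^2$ we have $\det L=\tau^4-16\varrho^2\tau^2+16\varrho^4$. So $L$ is transversally strictly hyperbolic. The manifold $\Sigma=\{\tau=\xi=x=0\}$ has codimension three and cuts the propagation cone everywhere.

\begin{prop}
Every localization of this system is irreducible and not symmetrizable. Nevertheless the Cauchy problem for $L$ is well-posed in $L^2$ and in $C^\infty$.
\end{prop}

\begin{proof}
Let $A_+$ and $A_-$ be the coefficients of $Z$ and $Z^*$. They are an upper and a lower shift with nonzero weights, so they generate all $4\times4$ matrices. A positive symmetrizer would make $A_-$ the adjoint of $A_+$. This is impossible, because $A_+A_-$ has the eigenvalue $-1$.

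Take the Fourier transform in $y$. For $\eta\neq0$ let $e_n$ be the Hermite functions at the scale $|\eta|^{-1/2}$, with $e_n=0$ for $n<0$. The operator $A$ preserves the mutually orthogonal spaces of vectors
\[
(c_1e_{n-1},c_2e_n,c_3e_{n+1},c_4e_{n+2})\quad(\eta>0),\qquad
(c_1e_{n+2},c_2e_{n+1},c_3e_n,c_4e_{n-1})\quad(\eta<0),
\]
where $n\ge-2$. On each of them it acts as $\sqrt{2|\eta|}$ times a tridiagonal matrix $M_n^\pm$ independent of $|\eta|$. For $n\ge1$ the characteristic polynomials of $M_n^+$ and $M_n^-$ are
\[
E^4-(16n+31)E^2+16n(n+2),\qquad E^4-(16n+1)E^2+16n(n+2).
\]
For $n=0,-1,-2$ they are $E(E^2-31)$, $E^2-16$, $E$ for $M_n^+$, and $E(E^2-1)$, $E^2-1$, $E$ for $M_n^-$.

All these polynomials have simple real roots. As $n\to\infty$, the matrices $M_n^\pm/\sqrt n$ converge to matrices with simple real eigenvalues. So the $M_n^\pm$ are uniformly diagonalizable, and $e^{itA}$ is uniformly bounded on $L^2$.

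Finally, $D_y$ commutes with $A$, and $[D_x,A]$ is a constant matrix times $D_y$. Hence the problem is well-posed in every $H^s$ with $s\in\mathbb N$. Local uniqueness follows from Holmgren's theorem.
\end{proof}

\end{document}
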